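\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\K{\mathbb{K}}
\def\T{\mathbb{T}}
\def\cO{\mathcal{O}}
\def\cd{\mathcal{D}}
\def\ccr{\mathcal{R}}
\def\ba{\mathbf{a}}
\def\bu{\mathbf{u}}
\def\an{\mathrm{an}}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\trop}{trop}

\begin{document}

\title{Tropical Realization Spaces via Chow Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Katz's theorem that the subvarieties of a quasiprojective toric variety with a prescribed tropicalization are parameterized by an admissible open subset of the analytification of a scheme of finite type. We show that two projective varieties have the same weighted tropicalization exactly when the tropicalizations of their Chow forms differ by a constant. The realization space is then cut out by one condition on each coefficient of the Chow form. We also correct the statement of the theorem. It always holds for families over reduced bases. Over arbitrary bases the moduli functor can fail to be representable, and the theorem holds in every other case.
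\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be a complete field with a non-trivial non-Archimedean valuation $v$, and let $X(\Delta)$ be a toric variety over $\K$ with dense torus $T$. A $d$-dimensional subvariety $Y^\circ\subset T$ has a tropicalization $\Trop(Y^\circ)$. This is a purely $d$-dimensional rational polyhedral complex with positive integer weights on its top-dimensional cells. We consider it up to refinement, and it does not change under valued field extensions \cite{Gubler}. Fix a non-empty weighted complex $(\cd,m)$ of pure dimension $d$.

\begin{definition}
A {\em tropical realization} of $(\cd,m)$ is a geometrically integral closed subscheme $Y$ of $X(\Delta)$, over a valued extension of $\K$, with $\Trop(Y\cap T)=(\cd,m)$. For a rigid space $S$, let $\ccr_{\Delta,\cd,m}(S)$ be the set of closed subspaces of $X(\Delta)^{\an}\times S$ that are flat and proper over $S$ and whose fibers are analytifications of tropical realizations.
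\end{definition}

This is the realization functor of Katz \cite{Katz}. As in \cite{KP}, integrality is understood geometrically, which is needed for families to be stable under base change.

The main theorem of \cite{Katz} states that, for quasiprojective $X(\Delta)$, the functor is represented by an admissible open subset of the analytification of a scheme of finite type. If non-reduced bases are allowed, this statement needs a correction: for a binomial line in $\P^2$, no rigid space represents the functor (Example~\ref{e:line}). We prove the statement for all $(\Delta,\cd,m)$ over reduced bases, and over arbitrary bases in every case in which it is true.

\begin{theorem}\label{t:main}
Let $X(\Delta)$ be quasiprojective.
\begin{enumerate}
\item On the category of reduced rigid spaces, $\ccr_{\Delta,\cd,m}$ is represented by an admissible open subset of the analytification of a reduced scheme of finite type.
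\item On the category of all rigid spaces, $\ccr_{\Delta,\cd,m}$ is represented by an admissible open subset of the analytification of a scheme of finite type, unless it is not representable at all.
\item The exception in {\rm (2)} does not occur if $\Delta$ is simplicial and purely $d$-dimensional.
\end{enumerate}
\end{theorem}

For a hypersurface the theorem is easy, because fixing the tropicalization imposes one condition on each coefficient of the equation. We reduce the general case to this one. To a non-zero polynomial $f=\sum c_\alpha u^\alpha$ we attach the piecewise-linear function
\[\trop(f)(a)=\min_\alpha\big(v(c_\alpha)+\<\alpha,a\>\big).\]
The Chow form $R_Y(u_0,\dots,u_d)$ of a $d$-dimensional variety $Y\subset\P^r$ is a polynomial in the coefficients of $d+1$ linear forms. Thus $F_Y=\trop(R_Y)$ is a function of $d+1$ vectors $a_0,\dots,a_d\in\R^{r+1}$, well defined up to an additive constant. Let $\T$ be the dense torus of $\P^r$.

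\begin{theorem}\label{t:chow}
Let $Y,Y'\subset\P^r$ be $d$-dimensional integral closed subschemes meeting $\T$, over an algebraically closed field with a non-trivial valuation. Then $\Trop(Y\cap\T)=\Trop(Y'\cap\T)$ as weighted complexes if and only if $F_Y-F_{Y'}$ is constant.
\end{theorem}

Both implications come from taking valuations in Poisson's classical product formula for the Chow form.

The idea of constructing the realization space inside the analytified Hilbert scheme by means of the Chow form is due to Katz. It builds on his work with Payne \cite{KP} for the trivial valuation, whose setting is that of part (3). His proof uses the Chow complex, which records $F_Y$ only along the diagonal $a_0=\dots=a_d$. Fink \cite{Fink} proved that a tropical cycle determines its Chow complex, and gave an example showing that the converse fails. After invoking Fink's theorem, Katz accordingly imposes a second set of conditions, using initial degenerations, a stratification of the Chow variety by boundary components, and the specialization map. Keeping all the variables of $F_Y$ removes both Fink's theorem and this second stage, and no integral models or residue fields appear in our argument. The outside results needed for parts (1) and (2) are stated in Sections 2, 3 and 5.1. They are general facts on which \cite{Katz} also relies.

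The closest precedent for Theorem~\ref{t:chow} that we know is the work of Tripoli \cite{Tripoli}, who tropicalizes the Chow hypersurface in the Pl\"ucker coordinates of the Grassmannian. He shows that the result depends only on the tropicalization of $Y$, conjectures the converse, and proves it for curves in $\P^3$. Theorem~\ref{t:chow} is the analogous equivalence in the coordinates $u_{ij}$. We neither use his results nor address his conjecture. Alessandrini and Nesci \cite{AN} show that the tropicalized Hilbert point determines the tropical variety, but there the converse is false.

Sections 2 and 3 collect background in tropical and rigid geometry. Section 4 contains two elementary lemmas on tropical polynomials. Theorem~\ref{t:chow} is proved in Section 5 and Theorem~\ref{t:main}(1) in Section 6. Section 7 treats non-reduced bases.

\section{Tropical Geometry}

In Sections 2, 4 and 5, $k$ is an algebraically closed field with a non-trivial valuation $v$. Its value group $G$ is a dense $\Q$-subspace of $\R$. Assume $r\geq1$. We normalize points $p\in\T$ by $p_0=1$, so that tropicalizations lie in $\R^r$, and we put $w_0=0$ for $w\in\R^r$. For $Y\subset\P^r$ we write $Y^\circ=Y\cap\T$.

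A statement holds for {\em general} points of a real vector space if it holds outside a finite union of affine hyperplanes. General points with coordinates in $G$ are dense. If $f$ is a non-zero polynomial and $a$ is general, the minimum defining $\trop(f)(a)$ is attained only once. Hence
\begin{equation}\label{e:general}
v(f(u))=\trop(f)(a)<\infty\quad\text{whenever } v(u)=a.
\end{equation}
By continuity this gives Gauss's lemma, $\trop(fg)=\trop(f)+\trop(g)$.

For $b\in\R^{r+1}$ and $w\in\R^r$ put
\[\ell(b,w)=\min_{0\leq j\leq r}(b_j+w_j).\]
The tropical hyperplane $\Lambda_b$ is the set of $w$ where this minimum is attained at least twice, with all weights equal to $1$. It is the tropicalization of any hyperplane whose coefficient vector has valuation $b$. As $b$ varies, it runs through all translates of $\Lambda_0$.

We denote stable intersection by a dot. It is a local operation on balanced weighted complexes. Near a point where the two complexes are transverse affine spaces $\sigma,\tau$ with weights $m(\sigma),m(\tau)$, it is $\sigma\cap\tau$ with weight
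\begin{equation}\label{e:transverse}
m(\sigma)\,m(\tau)\,[\Z^r:N_\sigma+N_\tau],
\end{equation}
where $N_\sigma$ is the lattice of integer vectors parallel to $\sigma$. We need one standard theorem, which extends to effective cycles by linearity.

\begin{theorem}[{\cite[Sec.~5.1]{OP}}]\label{t:op}
Let $X,X'$ be closed subvarieties of $\T$ whose tropicalizations meet in at most the expected dimension. Then $X$ and $X'$ meet properly, and their intersection cycle satisfies $\Trop(X\cdot X')=\Trop(X)\cdot\Trop(X')$.
\end{theorem}

Let $Y\subset\P^r$ be an integral closed subscheme of dimension $d$ and degree $e$ that meets $\T$. For $\ba=(a_1,\dots,a_d)\in(\R^{r+1})^d$, define the $0$-cycle
\[\mu_{Y,\ba}=\Trop(Y^\circ)\cdot\Lambda_{a_1}\cdots\Lambda_{a_d}.\]
We write $\mu_{Y,\ba}(w)$ for its coefficient at $w\in\R^r$.

\begin{lemma}\label{l:slice}
Let $\ba$ be general, and let $\bu=(u_1,\dots,u_d)$ be linear forms whose coefficient vectors have valuations $a_1,\dots,a_d$. Then their common zeros on $Y$ are $e$ distinct points $p^1,\dots,p^e\in\T$, and $\mu_{Y,\ba}=\sum_l[v(p^l)]$.
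\end{lemma}

\begin{proof}
By Bertini's theorem there is a non-zero polynomial $f$ such that $\bu$ cuts $Y$ in $e$ reduced points of $\T$ whenever $f(\bu)\neq0$. By \eqref{e:general}, this is the case for general $\ba$.

General translates of finitely many affine spaces meet in the expected dimension or not at all. Applying this to the affine spans of cells, we see that $\Trop(Y^\circ)\cap\Lambda_{a_1}\cap\dots\cap\Lambda_{a_i}$ has dimension at most $d-i$ for each $i$. Now apply Theorem~\ref{t:op} $d$ times.
\end{proof}

\section{Rigid Analytic Geometry}

\subsection{Basic notions}
Our reference is \cite{BGR}. A morphism of rigid spaces whose image lies in an admissible open subset factors uniquely through that subset. A function on an affinoid that vanishes at every point is nilpotent. If $W$ is a separated $\K$-scheme of finite type, the points of $W^{\an}$ are the closed points of $W$, with the same completed local rings, and $W^{\an}$ is reduced if $W$ is.

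\begin{lemma}\label{l:admissible}
A subset of $W^{\an}$ defined by finitely many conditions of the form $v(f)\geq\gamma$ or $v(f)=\gamma$, with $f\in\cO(W)$ and $\gamma\in v(\overline{\K}^*)$, is an admissible open.
\end{lemma}

\begin{proof}
Write $n\gamma=v(\lambda)$ with $n\geq1$ and $\lambda\in\K^*$. Replacing $f$ by $f^n/\lambda$, we may assume $\gamma=0$. The subset then meets each affinoid open in a Laurent domain, and admissibility can be checked on an admissible affinoid cover.
\end{proof}

\subsection{Hilbert functor}\label{s:hilb}
Let $X\subset\P^r_\K$ be a closed subscheme. We use three standard facts.

\begin{enumerate}
\item[(H1)] The geometrically integral subschemes of $X$ of dimension $d$ and degree $e$ form an open subscheme of $\Hilb(X)$ \cite[12.2.4]{EGA}. It is of finite type over $\K$; see \cite[Sec.~2]{FGA} or the proof of \cite[Thm~3.2]{KP}.
\item[(H2)] On this open subscheme, $Y\mapsto[R_Y]$ is a morphism to the projective space of forms of multidegree $(e,\dots,e)$ \cite[Ch.~5, \S4]{GIT}.
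\item[(H3)] For a rigid space $S$, pulling back the universal family identifies morphisms $S\to\Hilb(X)^{\an}$ with closed subspaces of $X^{\an}\times S$ that are flat over $S$ \cite[Thm~4.1.3]{Conrad}.
\end{enumerate}

\section{Tropical Polynomials}

The first lemma is the familiar duality between a tropical polynomial and its lifted Newton polytope. A similar computation appears in \cite[Sec.~4]{Katz}.

\begin{lemma}\label{l:coefficients}
Let $A\subset\Z_{\geq0}^n$ be finite, let $g=\sum_{\alpha\in A}g_\alpha u^\alpha$ be non-zero, and put $F=\trop(g)$. Let $A_0\subset A$ be the set of slopes of $F$ on its open domains of linearity. For $\alpha\in A$ put
\[h(\alpha)=\sup_{a\in\R^n}\big(F(a)-\<\alpha,a\>\big).\]
Then $h(\alpha)\in G$ if $\alpha$ lies in the Newton polytope of $g$, and $h(\alpha)=\infty$ otherwise. A polynomial $f=\sum_{\alpha\in A}c_\alpha u^\alpha$ has $\trop(f)=F$ if and only if
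\[v(c_\alpha)\geq h(\alpha)\text{ for all }\alpha\in A,\text{ with equality for }\alpha\in A_0.\]
\end{lemma}

\begin{proof}
Consider the ways of writing $\alpha=\sum\lambda_\beta\beta$ as a convex combination of exponents with $g_\beta\neq0$. By linear programming duality, $h(\alpha)$ is the infimum of $\sum\lambda_\beta v(g_\beta)$ over all such $\lambda$. These $\lambda$ form a rational polytope, and if it is non-empty the infimum is attained at a vertex. This proves the first claim.

The inequalities $v(c_\alpha)\geq h(\alpha)$ say exactly that $\trop(f)\geq F$. Since $F(a)=\min_{\alpha\in A_0}(h(\alpha)+\<\alpha,a\>)$, the equalities then give $\trop(f)=F$. Conversely, suppose $\trop(f)=F$ and let $\alpha\in A_0$. On some open set $\trop(f)$ equals $h(\alpha)+\<\alpha,a\>$, so this function is one of the finitely many functions $v(c_\beta)+\<\beta,a\>$. Hence $v(c_\alpha)=h(\alpha)$.
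\end{proof}

The second lemma says that a product of tropical linear forms determines its factors.

\begin{lemma}\label{l:points}
Let $\nu:\R^r\to\Z$ be non-zero with finite support. Then the function $b\mapsto\sum_w\nu(w)\ell(b,w)$ on $\R^{r+1}$ is not constant.
\end{lemma}

\begin{proof}
Choose $z$ in the support of $\nu$ with $z_1$ minimal and, subject to this, with $z_2+\dots+z_r$ maximal. Take $b=(0,s,-z_2,\dots,-z_r)$. As a function of $s$, $\ell(b,w)$ has a single break, where its slope drops by $1$, at
\[s_w=-w_1+\min(0,w_2-z_2,\dots,w_r-z_r).\]
For $w$ in the support we have $s_w\leq-w_1\leq-z_1=s_z$. Equality forces $w_1=z_1$ and $w_j\geq z_j$ for all $j\geq2$, hence $w=z$. So the slope of the sum changes by $-\nu(z)\neq0$ at $s_z$.
\end{proof}

\section{Chow forms and tropicalization}

\subsection{Chow forms}
Let $Y\subset\P^r$ be an integral closed subscheme of dimension $d$ and degree $e$. Its Chow form $R_Y(u_0,\dots,u_d)$ is the irreducible polynomial, unique up to a scalar, that vanishes exactly when the linear forms $u_i=\sum_ju_{ij}x_j$ have a common zero on $Y$. It is homogeneous of degree $e$ in each $u_i$ \cite[Sec.~I.3]{Kollar}. By uniqueness, exchanging two of the $u_i$ changes $R_Y$ at most by a sign. Therefore $F_Y$ is symmetric in $a_0,\dots,a_d$.

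\begin{proposition}\label{p:poisson}
Suppose $Y$ meets $\T$. For general $\ba\in(G^{r+1})^d$ there is a constant $\gamma$ such that
\[F_Y(b,\ba)=\gamma+\sum_w\mu_{Y,\ba}(w)\,\ell(b,w)\quad\text{for all }b\in\R^{r+1}.\]
\end{proposition}

\begin{proof}
Choose $\bu$ of valuation $\ba$, and let $p^1,\dots,p^e$ be as in Lemma~\ref{l:slice}. As a polynomial in $u_0$, the form $R_Y(u_0,\bu)$ has degree $e$ and vanishes exactly on the $e$ distinct hyperplanes $u_0(p^l)=0$. This gives Poisson's formula
\[R_Y(u_0,\bu)=c\prod_{l=1}^e u_0(p^l),\qquad c\in k^*.\]
Tropicalize both sides as polynomials in $u_0$. On the left we get $F_Y(b,\ba)$, by \eqref{e:general} applied to the non-zero coefficients of $R_Y$ with respect to $u_0$. On the right, Gauss's lemma gives $v(c)+\sum_l\ell(b,v(p^l))$. Lemma~\ref{l:slice} finishes the proof.
\end{proof}

\subsection{Tropicalization via the Chow form}

\begin{proof}[Proof of Theorem~\ref{t:chow}]
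Suppose $\Trop(Y^\circ)=\Trop(Y'^\circ)$, so that $\mu_{Y,\ba}=\mu_{Y',\ba}$. By Proposition~\ref{p:poisson}, $(F_Y-F_{Y'})(a_0,\ba)$ is independent of $a_0$ for a dense set of $\ba$, and hence for all $\ba$ by continuity. By symmetry it is independent of each $a_i$, so it is constant.

Now suppose the weighted tropicalizations differ. Subdivide their union so that both are subcomplexes, and extend their weights $m_Y,m_{Y'}$ by zero. Some $d$-cell $\sigma$ has $m_Y(\sigma)\neq m_{Y'}(\sigma)$. After renumbering, $w_1,\dots,w_d$ are affine coordinates on $\sigma$. Consider the set of $\ba$ with the following property: there is a point $w$ in the relative interior of $\sigma$ such that, for $1\leq i\leq d$, the minimum defining $\ell(a_i,w)$ is attained exactly at $j=0$ and $j=i$.

This set is non-empty: given $w$, take $a_{i0}=0$, $a_{ii}=-w_i$, and the other $a_{ij}$ large. It is open, because the equations $w_i=a_{i0}-a_{ii}$ determine $w$ in the affine span of $\sigma$ continuously in $\ba$, and the remaining conditions are strict inequalities. So it contains an $\ba$ for which Proposition~\ref{p:poisson} applies to both $Y$ and $Y'$.

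Near the corresponding point $w$, each $\Lambda_{a_i}$ is a hyperplane of weight $1$ on which the $i$th coordinate is constant. By \eqref{e:transverse},
\[\mu_{Y,\ba}(w)=\iota\, m_Y(\sigma),\qquad \mu_{Y',\ba}(w)=\iota\, m_{Y'}(\sigma),\]
where $\iota>0$ is a product of lattice indices depending only on $\sigma$. Thus $\nu=\mu_{Y,\ba}-\mu_{Y',\ba}$ is non-zero. By Proposition~\ref{p:poisson} and Lemma~\ref{l:points}, $F_Y-F_{Y'}$ is not constant.
\end{proof}

\section{Construction of the Realization Space}\label{s:construction}

\begin{proof}[Proof of Theorem~\ref{t:main}(1)]
Let $k=\overline{\K}$, with the unique extension of $v$. Choose an equivariant locally closed embedding $X(\Delta)\subset\P^r$, $r\geq1$, given on $T$ by characters, and let $X$ be the closure. Then $T=X\cap\T$ is a subtorus of $\T$, hence a direct factor. So weighted tropicalizations may be computed in $\T$.

If there is no proper realization over $k$, the empty space represents $\ccr_{\Delta,\cd,m}$ and all parts of the theorem hold. Otherwise fix one, $Y_0$, and let $e$ be its degree. Adding $(1,\dots,1)$ to $a_0$ adds $\deg Y$ to $F_Y$. Hence, by Theorem~\ref{t:chow}, every proper realization over $k$ has degree $e$.

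Let $H\subset\Hilb(X)$ parameterize the geometrically integral subschemes of dimension $d$ and degree $e$ that lie in $X(\Delta)$ and meet $T$. The last two conditions are open because the universal family is proper and flat. By (H1), $H$ is an open subscheme of finite type.

Let $A$ be the set of exponents of multidegree $(e,\dots,e)$, and write $R_Y=\sum_{\alpha\in A}c_\alpha u^\alpha$. Apply Lemma~\ref{l:coefficients} to $g=R_{Y_0}$ to obtain $A_0$ and $h$. Pick $\alpha_0\in A_0$, and scale $R_{Y_0}$ so that $h(\alpha_0)=0$. By (H2), the locus $H_0\subset H$ where $c_{\alpha_0}\neq0$ is open, and the ratios $f_\alpha=c_\alpha/c_{\alpha_0}$ are regular functions on it.

If $F_Y-F_{Y_0}$ is constant, evaluation at the origin shows that the constant lies in $G$. So Theorem~\ref{t:chow} says that $Y\in H(k)$ is a realization if and only if some scalar multiple of $R_Y$ has tropicalization $F_{Y_0}$. By Lemma~\ref{l:coefficients}, the points of $\Hilb(X)^{\an}$ that are realizations in $X(\Delta)$ form the set
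\begin{equation}\label{e:locus}
E=\left\{x\in H_0^{\an}\ \middle|\
\begin{array}{ll}
v(f_\alpha(x))=h(\alpha)&\text{for }\alpha\in A_0\\
v(f_\alpha(x))\geq h(\alpha)&\text{for }\alpha\in A\setminus A_0
\end{array}\right\}.
\end{equation}
A family in $X(\Delta)^{\an}\times S$ that is proper over $S$ is closed in $X^{\an}\times S$. So (H3) gives, for every rigid space $S$,
\begin{equation}\label{e:functor}
\ccr_{\Delta,\cd,m}(S)=\{\varphi:S\to H_0^{\an}\mid\varphi(S)\subset E\}.
\end{equation}

Let $Z\subset H_0$ be the reduced closed subscheme on which the $f_\alpha$ with $h(\alpha)=\infty$ vanish. Then $E$ is cut out of $Z^{\an}$ by the conditions in \eqref{e:locus} with $h(\alpha)$ finite. By Lemma~\ref{l:admissible}, it is an admissible open subset of $Z^{\an}$, and as such it is a reduced rigid space. If $S$ is reduced and $\varphi(S)\subset E$, the ideal of $Z$ pulls back to functions that vanish at every point, hence to zero. So $\varphi$ factors uniquely through $Z^{\an}$, and then through $E$. By \eqref{e:functor}, $E$ represents the functor on reduced rigid spaces.
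\end{proof}

\section{Non-reduced bases}

We keep the notation of Section~\ref{s:construction}. Let $W$ be the Zariski interior of $Z$ in $H_0$, regarded as an open subscheme of $H_0$. The following criterion proves Theorem~\ref{t:main}(2).

\begin{proposition}\label{p:criterion}
The functor $\ccr_{\Delta,\cd,m}$ is representable on the category of all rigid spaces if and only if $E\subset W^{\an}$. In that case $E$ is an admissible open subset of $W^{\an}$, and with this structure it represents the functor.
\end{proposition}

\begin{proof}
If $E\subset W^{\an}$, then $E$ is cut out of $W^{\an}$ by the conditions in \eqref{e:locus} with $h(\alpha)$ finite. By Lemma~\ref{l:admissible} it is admissible open in $W^{\an}$, hence in $H_0^{\an}$. It represents the functor by \eqref{e:functor}.

Conversely, let $M$ represent the functor, with universal element $\psi:M\to H_0^{\an}$. Let $x\in E$, and let $\mathfrak m$ be the maximal ideal of $\cO_{H_0,x}$. By \eqref{e:functor}, the inclusions $\Max(\cO_{H_0,x}/\mathfrak m^n)\to H_0^{\an}$ factor uniquely through $\psi$. By uniqueness, all these factorizations have the same image point $y\in M$. If $h(\alpha)=\infty$, then $\psi^*f_\alpha$ vanishes at every point of $M$, so $(\psi^*f_\alpha)^N=0$ near $y$ for some $N$. Hence $f_\alpha^N\in\bigcap_n\mathfrak m^n=0$, and $f_\alpha$ vanishes on a Zariski neighborhood of $x$. This holds for each such $\alpha$, so $x\in W$.
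\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(3)]
Let $\Delta$ be simplicial and purely $d$-dimensional. Katz and Payne show that the tropicalization of $Y\in H(k)$ for the {\em trivial} valuation consists of $d$-cones $\sigma$ of $\Delta$, weighted by the intersection numbers of $Y$ with the orbit closures $V(\sigma)$. These numbers are locally constant on $H$ \cite[Sec.~2 and proof of Prop.~3.1]{KP}.

Apply Theorem~\ref{t:chow} over the algebraic closure of $k(t)$, with an extension of the $t$-adic valuation. This valuation is trivial on $k$, so $F_Y$ becomes the support function of the Newton polytope of $R_Y$. Support functions that differ by a constant are equal. Therefore the Newton polytope is constant on each connected component of $H$. If a component meets $E$, the exponents with $h(\alpha)=\infty$ lie outside this polytope by Lemma~\ref{l:coefficients}. The corresponding $c_\alpha$ then vanish on the whole component. Thus $E\subset W^{\an}$, and Proposition~\ref{p:criterion} applies.
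\end{proof}

\begin{example}\label{e:line}
Let $X(\Delta)=\P^2$, and let $(\cd,m)$ be the line $w_1=w_2$ with weight $1$. It is realized by $Y_0=\{x_1=x_2\}$. Here $H$ is an open subset of the plane of lines $q_0x_0+q_1x_1+q_2x_2=0$, and the Chow form of such a line is $\det(q,u_0,u_1)$. Every monomial of $R_{Y_0}$ involves $u_{00}$ or $u_{10}$. So the exponent of $u_{01}u_{12}$, whose coefficient is $q_0$, lies outside the Newton polytope of $R_{Y_0}$. Hence $Z\subset\{q_0=0\}$ and $W$ is empty, while $E$ is not. By Proposition~\ref{p:criterion}, the functor is not representable on the category of all rigid spaces.

Concretely, $x_1-x_2=\epsilon x_0$ is a family of realizations over $\K[\epsilon]/(\epsilon^n)$ for every $n$, although no line with $q_0\neq0$ is a realization. The argument of \cite{Katz} treats the realization locus as open in the analytified Hilbert scheme. It omits the closed condition that the coordinates outside a prescribed weight polytope vanish.
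\end{example}

\begin{thebibliography}{99}

\bibitem{AN} D.~Alessandrini and M.~Nesci, {\em On the tropicalization of the Hilbert scheme}, arXiv:0912.0082.

\bibitem{BGR} S.~Bosch, U.~G\"untzer and R.~Remmert, {\em Non-Archimedean analysis}, Springer, 1984.

\bibitem{Conrad} B.~Conrad, {\em Relative ampleness in rigid geometry}, Ann. Inst. Fourier {\bf 56} (2006), 1049--1126.

\bibitem{Fink} A.~Fink, {\em Tropical cycles and Chow polytopes}, Beitr. Algebra Geom. {\bf 54} (2013), 13--40.

\bibitem{FGA} A.~Grothendieck, {\em Techniques de construction et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert}, S\'eminaire Bourbaki, Exp.~221 (1961).

\bibitem{EGA} A.~Grothendieck, {\em \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES {\bf 28} (1966).

\bibitem{Gubler} W.~Gubler, {\em A guide to tropicalizations}, Contemp. Math. {\bf 589} (2013); arXiv:1108.6126.

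\bibitem{Katz} E.~Katz, {\em Tropical realization spaces for polyhedral complexes}, Contemp. Math. {\bf 589} (2013); arXiv:1008.1836.

\bibitem{KP} E.~Katz and S.~Payne, {\em Realization spaces for tropical fans}, Abel Symp. {\bf 6}, Springer, 2011; arXiv:0909.4582.

\bibitem{Kollar} J.~Koll\'ar, {\em Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{GIT} D.~Mumford, J.~Fogarty and F.~Kirwan, {\em Geometric invariant theory}, third edition, Springer, 1994.

\bibitem{OP} B.~Osserman and S.~Payne, {\em Lifting tropical intersections}, Doc. Math. {\bf 18} (2013), 121--175.

\bibitem{Tripoli} P.~Tripoli, {\em Tropical Chow hypersurfaces}, arXiv:1612.05192.

\end{thebibliography}

\end{document}
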